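\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fn}{\mathfrak n}
\newcommand{\uX}{\underline X}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\tr}{tr}
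\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Last}{Last}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}

\title{Sharp graph independence over the diagonal for random permutation models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Random permutations acting on overlapping tensor factors are known to produce asymptotic graph independence over the diagonal. For arbitrary bounded inputs and tensor factors of arbitrary sizes, we compare every word in this model with an amalgamated graph product, and we determine the optimal order of the error. The corresponding bound on operator norms is false, even for signed permutations. For sparse inputs and signed permutations, we prove that it holds once a negligible set of coordinates is removed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Graph independence describes a family of algebras in which prescribed pairs commute and the other pairs are free. It is the probabilistic counterpart of Green's graph products of groups \cite{Green}, and was developed in \cite{Mlot,SW,CF}. Its standard matrix models live in a tensor product: each algebra occupies some of the factors and is rotated there by a Haar unitary \cite{CC,ML}.

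Charlesworth, de Santiago, Hayes, Jekel, Kunnawalkam Elayavalli and Nelson \cite{Source} replaced the unitaries by uniform permutation matrices. Their Theorem~1.1 says that when all the factors have size $N$, the diagonal of a centered reduced word tends to zero almost surely in normalized $2$-norm. The proof bounds the mean square by $O(1/N)$. This extends the theorem of Au, C\'ebron, Dahlqvist, Gabriel and Male on freeness over the diagonal \cite{ACDGM}, and both rely on Male's theory of traffics \cite{Male}. In the free case, Imbert \cite{Imbert} has since compared the diagonal of the resolvent of a sum quantitatively with that of an amalgamated free sum.

Three questions remain for graph products. The first is to identify the object that the model approximates. The construction of an amalgamated graph product is left open in \cite{Source}. Moreover, a diagonal coefficient between two commuting matrices prevents their exchange, so the usual reduction of arbitrary words to reduced words is unavailable. The second is to find the true size of the error. The third is whether operator norms are approximated as well.

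Convergence of norms is known for independent permutations \cite{BC}, for unitary models of right-angled Artin groups \cite{MT}, and for Gaussian matrices on overlapping factors \cite{CGVvH}. Invariant vectors obstruct it for permutation representations of some direct products \cite[Proposition~2.7]{Magee}, but one might expect random signs to remove all such obstructions. We answer the first two questions. For the third, we show that signs are not enough, and we prove a replacement for sparse inputs.

\subsection{Main results}\label{subsec:results}

We use the terminology of \cite{CC,Source}. Fix a finite set $\cS$ of \emph{strings}, a finite set $\cC$ of \emph{colors}, and a nonempty set $\cS_c\subseteq\cS$ for each color. Put $\cC_s=\{c:s\in\cS_c\}$. Let $\cG$ be the graph on $\cC$ in which $a$ and $c$ are adjacent when $\cS_a\cap\cS_c=\varnothing$. Two distinct colors \emph{overlap} if they are not adjacent. They \emph{cross} if they overlap and neither of $\cS_a,\cS_c$ contains the other. A sequence of colors is \emph{$\cG$-reduced} if any two occurrences of a color are separated by a color overlapping it.

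Give each string a size $N_s\ge2$. For $T\subseteq\cS$, let
\[
\Omega_T=\prod_{s\in T}[N_s],\qquad N_T=\#\Omega_T,\qquad M_T=\bigotimes_{s\in T}M_{N_s}(\bC)\subseteq M_\cS .
\]
We write $\Omega=\Omega_\cS$. Let $\Delta$ be the conditional expectation of $M_\cS$ onto its diagonal subalgebra $D$. The trace $\tr$ and the norm $\norm{\cdot}_2$ are normalized. Let $\Sigma_c\in M_{\cS_c}$ be independent uniform permutation matrices. An \emph{input} of color $c$ is a deterministic matrix $X\in M_{\cS_c}$, and we set $\uX=\Sigma_c^*X\Sigma_c$.

Let $\cA_c$ be the algebra generated by $M_{\cS_c}$ and $D$. In \S\ref{subsec:gp} we construct a $\mathrm C^*$-algebra $\cM\supseteq D$, a faithful conditional expectation $E:\cM\to D$, and embeddings $\iota_c:\cA_c\to\cM$ whose images are exactly graph independent over $D$. Given any colors $c_1,\dots,c_L$, inputs $X_i$ of color $c_i$, and $\Lambda_i\in D$, we have a \emph{monomial} of length $L$ and its counterpart in $\cM$:
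\begin{equation}\label{eq:monomial}
W=\Lambda_0\uX_1\Lambda_1\cdots\uX_L\Lambda_L,\qquad
\widehat W=\Lambda_0\,\iota_{c_1}(\uX_1)\,\Lambda_1\cdots\iota_{c_L}(\uX_L)\,\Lambda_L .
\end{equation}
Their difference is governed by one number. With $\min\varnothing=\infty$, define
\[
\mu=\min_{a,c\text{ cross}}N_{\cS_a\cap\cS_c},\qquad
\nu=\min_{a,c\text{ overlap}}N_{\cS_a\cup\cS_c},\qquad
\fn=\min(\mu^2,\nu).
\]

\begin{thm}\label{thm:main}
Suppose that the $X_i$ and $\Lambda_i$ in \eqref{eq:monomial} are deterministic contractions. Then for all sizes $N_s\ge2$ and all integers $L,p\ge1$,
\begin{equation}\label{eq:main}
\Bigl(\bE\,\norm{\Delta(W)-E(\widehat W)}_2^{2p}\Bigr)^{1/2p}\le\frac{(4Lp)^{(\#\cS+2)L}}{\sqrt{\fn}} .
\end{equation}
Conversely, if $\cG$ is not complete, then for every choice of strings and sizes there is a monomial $W$ of length $2$ or $4$ such that
\[
E(\widehat W)=0\qquad\text{and}\qquad\bE\,\norm{\Delta(W)}_2^2\ge\frac1{4\fn}.
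\]
Its colors form a $\cG$-reduced sequence, its inputs are permutation matrices with zero diagonal, and all $\Lambda_i=1$.
\end{thm}

Thus asymptotic graph independence over the diagonal holds in mean square for all bounded inputs if and only if $\fn\to\infty$. This allows some tensor factors to stay bounded. For equal sizes we obtain the sharp form of \cite[Theorem~1.1]{Source}.

\begin{cor}\label{cor:rate}
Suppose that $\cG$ is not complete and that $N_s=N$ for all $s$. Put
\[
\kappa=\min\Bigl(\ \min_{a,c\text{ cross}}2\,\#(\cS_a\cap\cS_c),\ \min_{a,c\text{ overlap}}\#(\cS_a\cup\cS_c)\Bigr).
\]
Let $c_1,\dots,c_k$ be $\cG$-reduced. Let $Y_i$ be a monomial of fixed length in inputs of color $c_i$, whose inputs and coefficients are deterministic and uniformly bounded. Then
\[
F_N=\Delta\bigl[(Y_1-\Delta Y_1)\cdots(Y_k-\Delta Y_k)\bigr]
\]
satisfies $\bE\norm{F_N}_2^2=O(N^{-\kappa})$. Almost surely $\norm{F_N}_2=O(N^{-\kappa/2}(\log N)^C)$, where $C$ depends only on $\#\cS$ and the lengths. For no assignment of strings can $\kappa$ be replaced by a larger number in the mean square bound.
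\end{cor}

The order $1/N$ obtained in \cite{Source} is therefore the correct one only if two colors both occupy the same single string.

We turn to operator norms. Let $\Theta_c\in M_{\cS_c}$ be diagonal matrices of independent uniform signs, independent of each other and of the permutations. A \emph{polynomial} $P$ of degree at most $m$ is a formal sum of monomials of length at most $m$. We define $\widehat P$ by \eqref{eq:monomial}, and obtain $P^\theta$ by replacing each $\uX$ of color $c$ by $\Theta_c\uX\Theta_c$. In other words, $P^\theta$ uses uniform signed permutations. A matrix is \emph{$d$-sparse} if each row and column has at most $d$ nonzero entries. For example, an integer matrix of norm at most $R$ is $R^2$-sparse.

\begin{thm}\label{thm:norm}
Let $N_s=N$ for all $s$. For each $N$, take a fixed number of $d_N$-sparse inputs of each color, where
\[
\log d_N=o(\log N/\log\log N).
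\]
There are projections $Q_N\in D$, depending only on these inputs and the permutations, such that almost surely $\tr(1-Q_N)\le N^{-1+o(1)}$ and the following holds. Let $P_N$ be polynomials of bounded degree in the inputs and their adjoints, whose diagonal coefficients may depend on the permutations but not on the signs. Then $\Delta(P_N^\theta)Q_N=E(\widehat P_N)Q_N$ for all large $N$, and
\[
\norm{P_N^\theta Q_N}\le(1+o(1))\,\norm{\widehat P_NQ_N}\qquad\text{almost surely.}
\]
\end{thm}

In particular, eigenvectors of outlying eigenvalues concentrate on the removed coordinates (Corollary~\ref{cor:outliers}). The projection, the signs and the sparsity are all needed.

\begin{prop}\label{prop:counter}
Let $N_s=N$ be divisible by $6$.
\begin{enumerate}[(1)]
\item Suppose that two colors satisfy
\[
0<\#(\cS_a\cap\cS_c)\le\min\bigl(\#(\cS_a\setminus\cS_c),\,\#(\cS_c\setminus\cS_a)\bigr).
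\]
There are $3$-sparse projections $X_a,X_c$ such that $P=\uX_a+\uX_c$ has $\norm{\widehat P}<1.99$, while $\norm{P^\theta}=2$ with probability at least $1/12-o(1)$. This probability tends to $1$ if the second inequality above is strict.
\item Without signs, the same polynomial has $\norm{PQ_N}\to2$ for any projections $Q_N\in D$ with $\tr Q_N\to1$.
\item For every $\delta>0$ there is an example with $N^\delta$-sparse contractions in which the norm bound of Theorem~\ref{thm:norm} fails for every choice of projections $Q_N\in D$ with $\tr Q_N\to1$.
\end{enumerate}
\end{prop}

The hypothesis of (1) holds whenever two crossing colors share exactly one string. We do not know whether Theorem~\ref{thm:norm} extends to all $d_N=N^{o(1)}$. We also make no claim that the dependence on $L$ and $p$ in \eqref{eq:main} is optimal.

The proof of Theorem~\ref{thm:main} uses the graphs of colored components of \cite{Male,ACDGM}, one for each string as in \cite{Source}. In \cite{Source} it is shown that, for the terms contributing to the error, these graphs cannot all be trees. Our main new step is Lemma~\ref{lem:loop}, a sharp lower bound for their total weighted number of cycles.

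Theorem~\ref{thm:norm} is related to results on random signings of graphs with few short cycles \cite{MOP,OW}. Its proof compresses a random matrix to the functions of low degree in the signs; restriction to low-order subspaces is also the basis of the Fock space method of \cite{BKNPW}. We then factor the compression in the spirit of the inequalities of Haagerup and Buchholz \cite{Haagerup,Buchholz}, whose graph product versions appear in \cite{CKL}. The obstruction in Proposition~\ref{prop:counter}(1) is an analog of Friedman's tangles \cite{Friedman}, which are rare in random regular graphs but need not be rare here.

\section{Preliminaries}

\subsection{Combinatorial background}

Apart from $\cG$, our graphs are finite multigraphs, and two parallel edges form a cycle. The Euler characteristic $\chi(H)$ is the number of vertices minus the number of edges. A connected graph has $1-\chi(H)$ independent cycles. For a connected graph $H$ and a possibly empty subgraph $Z$, put
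\[
k(H,Z)=1-\chi(H)+\chi(Z).
\]

\begin{lem}\label{lem:k}
\begin{enumerate}[(1)]
\item We have $k(H,Z)\ge0$, with equality exactly when $H$ is a tree and $Z$ is empty.
\item Suppose that $k(H,Z)=1$. Let $\alpha$ be an edge outside $Z$, with ends $u$ and $v$. If the component of $u$ in $H-\alpha$ contains a cycle, then the component of $v$ in $H-\alpha$ is a tree.
\end{enumerate}
\end{lem}

\begin{proof}
If $Z$ is empty, then $k(H,Z)$ is the number of independent cycles of $H$, and both assertions follow. Otherwise $k(H,Z)-1$ is the number of independent cycles of the graph $H/Z$ obtained by collapsing $Z$ to a point. This proves (1). In (2), $H/Z$ is then a tree, so every edge outside $Z$ is a bridge of $H$ with all of $Z$ on one side. Hence all cycles lie in $Z$, and $Z$ lies on the same side of $\alpha$ as $u$.
\end{proof}

\subsection{Graph products}\label{subsec:gp}

A \emph{letter} of color $c$ is a pair $(c,\xi)$ with $\xi\in\Omega_{\cS_c}$. For $x\in\Omega$ we write $[c,x]=(c,x|_{\cS_c})$. Let $\Gamma_c$ be the free product of copies of $\bZ/2$ indexed by the letters of color $c$, and let $\Gamma$ be the graph product of the $\Gamma_c$ over $\cG$. This is the right-angled Coxeter group generated by the letters, in which distinct letters commute exactly when their colors have no string in common.

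We recall the normal form theorem \cite{Green}. In a graph product, a nonempty product of nontrivial elements of vertex groups along a $\cG$-reduced sequence is nontrivial. Any word in the letters can be turned into a shortest word for the same element of $\Gamma$, called a \emph{reduced word}, by exchanging neighboring commuting letters and cancelling pairs $\alpha\alpha$. Two reduced words for the same element differ by exchanges only.

\begin{defn}
A \emph{path} of type $(c_1,\dots,c_L)$ is a sequence $\gamma=(x^0,\dots,x^L)$ in $\Omega$ such that $x^{i-1}$ and $x^i$ agree outside $\cS_{c_i}$. Its $i$th \emph{step} has color $c_i$, \emph{entry letter} $[c_i,x^{i-1}]$ and \emph{exit letter} $[c_i,x^i]$. The \emph{word} of $\gamma$ lists these $2L$ letters in order, and $g(\gamma)\in\Gamma$ is their product. A step is \emph{trivial} if $x^{i-1}=x^i$. The path is \emph{closed} if $x^0=x^L$. It is \emph{reduced} if its type is $\cG$-reduced and it has no trivial step.
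\end{defn}

Three \emph{moves} preserve $g(\gamma)$ and the endpoints of $\gamma$: deleting a trivial step, merging two consecutive steps of the same color, and exchanging two consecutive steps of adjacent colors while keeping their letters. These moves bring every path to a reduced one. By the normal form theorem, a reduced path with at least one step has $g(\gamma)\ne1$.

Let $\lambda$ be the left regular representation of $\Gamma$ and let $\tau$ be the canonical trace on $\mathrm C^*_r(\Gamma)$. Set
\[
\cM=M_\cS\otimes\mathrm C^*_r(\Gamma),\qquad E=\Delta\otimes\tau,\qquad V_c=\sum_{x\in\Omega}e_{xx}\otimes\lambda([c,x]),
\]
and define $\iota_c(Y)=V_c(Y\otimes1)V_c$ for $Y\in\cA_c$. The trace $\tr\circ E$ is faithful.

\begin{prop}\label{prop:gp}
\begin{enumerate}[(1)]
\item Each $\iota_c$ is a unital $*$-embedding which fixes $D$, and $E\circ\iota_c=\Delta$.
\item If $a$ and $c$ are adjacent, then $\iota_a(M_{\cS_a})$ commutes with $\iota_c(M_{\cS_c})$.
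\item If $c_1,\dots,c_k$ is $\cG$-reduced and $Y_i\in\cA_{c_i}$ satisfy $\Delta(Y_i)=0$, then
\[
E(\iota_{c_1}(Y_1)\cdots\iota_{c_k}(Y_k))=0.
\]
\end{enumerate}
These properties determine $E$ on the algebra generated by the $\iota_c(\cA_c)$.
\end{prop}

\begin{proof}
The element $V_c$ is a self-adjoint unitary which commutes with $D$ and lies in $M_{\cS_c}\otimes\bC[\Gamma_c]$. This gives (1) and (2). Each entry of the product in (3) is a linear combination of elements $\lambda(g(\gamma))$ with $\gamma$ reduced of length $k$, so it has trace zero. Finally, the generated algebra is spanned by the products $\prod_i\iota_{c_i}(e_{x^{i-1}x^i})$ along paths. By (1) and (2), such a product is unchanged by the moves. Its expectation is then determined by (3).
\end{proof}

We regard the $\mathrm C^*$-algebra generated by the $\iota_c(\cA_c)$ as their graph product with amalgamation over $D$. For the monomial \eqref{eq:monomial} and a path $\gamma$ of its type, put
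\[
\wt(\gamma)=\prod_{i=0}^L(\Lambda_i)_{x^ix^i}\prod_{i=1}^L(\uX_i)_{x^{i-1}x^i}.
\]
Then $W_{xy}=\sum\wt(\gamma)$ and $\widehat W_{xy}=\sum\wt(\gamma)\lambda(g(\gamma))$, where both sums run over the paths from $x$ to $y$. In particular,
\begin{equation}\label{eq:loops}
\bigl(\Delta(W)-E(\widehat W)\bigr)_{xx}=\sum_{\gamma:\,x\to x,\ g(\gamma)\ne1}\wt(\gamma).
\end{equation}

\section{Proof of the main result}

We first bound the contribution to \eqref{eq:loops} of paths with a given pattern of coincidences. We then find the largest contribution that a closed path with $g(\gamma)\ne1$ can make. Appendix~\ref{app} contains an example and a summary of the notation.

\subsection{Graph sums}

The following is a weak form of the estimate of Mingo and Speicher \cite{MS}. We include a proof in order to have explicit constants. For a graph $T$, let $\Comp(T)$ be its set of components, and let $o(K)$ be the number of vertices of odd degree in a component $K$. Put
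\[
t(T)=\sum_{K\in\Comp(T)}\max\bigl(1,o(K)/2\bigr).
\]

\begin{lem}\label{lem:graphsum}
Let $T$ have $v\le n$ vertices, none of them isolated. Orient each edge $e$ from $e_-$ to $e_+$ and label it by a contraction $X_e\in M_n(\bC)$. If $\phi$ is a uniformly random injection of the vertices into $[n]$, then
\[
\Bigl|\bE\prod_e(X_e)_{\phi(e_-)\phi(e_+)}\Bigr|\le v^v\,n^{t(T)-v}.
\]
\end{lem}

\begin{proof}
By Euler's theorem, the edges can be partitioned into $t(T)$ trails. Reversing an edge transposes its label, so we may assume that the trails are directed. For a partition $\rho$ of the vertices, let $S_\rho$ be the sum of the product over all maps $\phi$ that are constant on the blocks of $\rho$.

Give each visit of a trail to a vertex its own summation index. Impose each required equality of two indices $i,j$ by writing $\delta_{ij}=\bE\,\epsilon_i\epsilon_j$, using a new vector $\epsilon$ of independent signs each time. This expresses $S_\rho$ as an average of products of $t(T)$ factors $\langle\mathbf1,Y\mathbf1\rangle$, where $Y$ is a contraction and $\mathbf1$ is the all-ones vector. Hence $|S_\rho|\le n^{t(T)}$.

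By M\"obius inversion, the sum over injective maps is a linear combination of the $S_\rho$, with coefficients whose absolute values add up to $\sum_\rho\prod_{J\in\rho}(\#J-1)!=v!$. The number of injections is $v!\binom nv\ge v!\,(n/v)^v$.
\end{proof}

\subsection{Graphs of colored components}

\begin{defn}
Consider a finite family of paths. For a color $c$, let $T_c$ be the graph whose vertices are the letters of color $c$ occurring in the family. It has one edge for each step of color $c$, joining the two letters of that step.

For a string $s$, let $G_s$ be the following bipartite graph. Its vertices are the \emph{values} $x_s$ of the points $x$ on the paths, together with the components of the graphs $T_c$ for $c\in\cC_s$. Each occurring letter $(c,\xi)$ with $c\in\cC_s$ is an edge, joining the value $\xi_s$ to the component that contains this letter.
\end{defn}

Up to pendant edges, these are the graphs of colored components of \cite{Source}. The \emph{$s$-shadow} of a word is obtained by deleting the letters whose colors are not in $\cC_s$. The $s$-shadow of the word of a path in the family is a walk in $G_s$ from $x^0_s$ to $x^L_s$. Entry letters lead from a value to a component, and exit letters lead back to a value. This remains true, and no new edges are used, if we pass to a subpath, perform moves, or rotate a closed path.

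\begin{notation}\label{not:cost}
Let $\gamma_1,\dots,\gamma_p$ be closed paths, and form the graphs $G_s$ of this family. Let $H_s^j\subseteq G_s$ be the connected subgraph traced by the $s$-shadow of $\gamma_j$; it is a single value if the shadow is empty. Let $O_s\subseteq G_s$ consist of the edges that are used an odd number of times in total, together with their ends. Put
\[
Z_s^j=H_s^j\cap\bigl(O_s\cup H_s^1\cup\dots\cup H_s^{j-1}\bigr),\qquad k_s^j=k(H_s^j,Z_s^j).
\]
The \emph{cost} of $\gamma_j$ in the family is $\prod_sN_s^{k_s^j}$.
\end{notation}

The group $\prod_s\Sym(N_s)$ acts on paths by relabeling coordinates. It also acts on $\Gamma$ by automorphisms, so it preserves the condition $g(\gamma)\ne1$.

\begin{prop}\label{prop:count}
Fix a monomial of length $L$ in deterministic contractions. Let $\cF$ be a set of closed paths of its type that is invariant under relabeling. Suppose that in every $p$-tuple from $\cF$, every member has cost at least $\beta$. Then $\Phi=N_\cS^{-1}\sum_{\gamma\in\cF}\wt(\gamma)$ satisfies
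\[
|\bE\,\Phi^p|^{1/p}\le(2Lp)^{(\#\cS+2)L}\,\beta^{-1}.
\]
\end{prop}

\begin{proof}
Divide $\cF^p$ into orbits under simultaneous relabeling. An orbit is determined by one partition of $Lp$ points for each string, so there are at most $(Lp)^{Lp\#\cS}$ orbits.

Fix an orbit. Let $u_s$ be the number of values in $G_s$ and let $v_c$ be the number of vertices of $T_c$. The orbit has at most $\prod_sN_s^{u_s}$ members, and $\sum_cv_c\le2Lp$. The permutations are independent, and the permutation of color $c$ restricts to a uniformly random injection on the vertices of $T_c$. By Lemma~\ref{lem:graphsum}, each member of the orbit satisfies
\[
\Bigl|\bE\prod_j\wt(\gamma_j)\Bigr|\le(2Lp)^{2Lp}\prod_cN_{\cS_c}^{\,t(T_c)-v_c}.
\]
The orbit therefore contributes at most $(2Lp)^{2Lp}\prod_sN_s^{m_s}$ to $|\bE\,\Phi^p|$, where
\[
m_s=-p+u_s+\sum_{c\in\cC_s}\bigl(t(T_c)-v_c\bigr)=-p+\chi(G_s)+\sum_{c\in\cC_s}\bigl(t(T_c)-\#\Comp(T_c)\bigr).
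\]

The degree of a letter in $T_c$ is the number of times it occurs. So a component $K$ with $o(K)>0$ is a vertex of $O_s$ of degree $o(K)$. Since the shadows are closed walks, every vertex of $O_s$ has positive even degree. It follows that
\[
\sum_{c\in\cC_s}\bigl(t(T_c)-\#\Comp(T_c)\bigr)\le\sum_{v\in O_s}\Bigl(\frac{\deg_{O_s}v}2-1\Bigr)=-\chi(O_s).
\]
Adding $H_s^1,\dots,H_s^p$ to $O_s$ one at a time gives
\[
\chi(G_s)-\chi(O_s)=\sum_j\bigl(\chi(H_s^j)-\chi(Z_s^j)\bigr)=p-\sum_jk_s^j .
\]
Thus $m_s\le-\sum_jk_s^j$, and the orbit contributes at most $(2Lp)^{2Lp}\beta^{-p}$. Summing over the orbits completes the proof.
\end{proof}

\subsection{The cost of a nontrivial closed path}

\begin{lem}\label{lem:loop}
In Notation~\ref{not:cost}, suppose that $\gamma_j$ has a closed subpath $\gamma$ with $g(\gamma)\ne1$. Then the cost of $\gamma_j$ is at least $\fn$.
\end{lem}

\begin{proof}
We drop the index $j$. Suppose for contradiction that $\prod_sN_s^{k_s}<\fn$. Let $B=\{s:k_s\ge1\}$, so that
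\begin{equation}\label{eq:B}
N_B<\min(\mu^2,\nu).
\end{equation}
By Lemma~\ref{lem:k}(1), if $s\notin B$ then $H_s$ is a tree and $Z_s$ is empty. Call a color $c$ and its letters \emph{full} if $\cS_c\subseteq B$, and \emph{open} otherwise. By \eqref{eq:B}, two full colors cannot overlap. If a letter of color $c$ belongs to $Z_s$ for one $s\in\cS_c$, then by definition it does so for every $s\in\cS_c$. Hence no open letter belongs to any $Z_s$.

\emph{Step 1: a periodic reduced path.} Replace $\gamma$ by a shortest path obtainable from it by moves and rotations. It has at least one step, because the conjugacy class of $g(\gamma)$ is unchanged, and it has no trivial step. Every color in $\gamma$ overlaps another color in $\gamma$. Indeed, otherwise all its steps could be merged into one, which would be trivial because $\gamma$ is closed. By minimality, two distinct cyclically consecutive steps of one color are separated by a color overlapping it. So the path obtained by repeating $\gamma$ indefinitely is reduced. It contains two overlapping colors, and hence an open color. We work in the word of this periodic path.

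A \emph{gap} is a segment $\alpha w\alpha$ of this word such that $\alpha$ is an open letter and no open letter occurs twice in $\alpha w$. Every segment running between two occurrences of an open letter contains a gap, namely a shortest subsegment of this kind. In particular, gaps exist.

\emph{Step 2: each gap produces cycles.} Let $\alpha w\alpha$ be a gap, with $\alpha$ of color $c$. Choose $t\in\cS_c\setminus B$. As $H_t$ is a tree and $w$ avoids $\alpha$, the $t$-shadow of $w$ is a closed walk, and so it uses each edge an even number of times. Therefore $w$ has no letter of color $c$. The two letters of a step are distinct, so the first $\alpha$ is an exit letter and the second is an entry letter. Thus $w$ is the word of a subpath whose endpoints agree on $\cS_c$. For every $s\in\cS_c$, its $s$-shadow is a closed walk which avoids $\alpha$ and is based at the value end of $\alpha$.

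Let $I$ be the set of $s\in\cS_c$ for which the graph traced by this walk contains a cycle. Then $I\subseteq B$. Note that $s\in I$ whenever the walk uses some edge exactly once. We claim that
\begin{equation}\label{eq:gap}
N_I\ge\mu .
\end{equation}

Since the path is reduced, some color in $w$ overlaps $c$. Suppose first that an open color $a$ does. No letter of color $a$ is repeated in $w$, so $\cS_a\cap\cS_c\subseteq I\subseteq B$. Neither $\cS_a$ nor $\cS_c$ is contained in $B$, so $a$ and $c$ cross. This gives \eqref{eq:gap}.

Suppose instead that no open color in $w$ overlaps $c$, and choose a full color $a$ in $w$ that does. If a color $b$ in $w$ overlapped $a$, then $b$ would be open, and so $\cS_b\cap\cS_c=\varnothing$. The set $\cS_a$ would meet both $\cS_b$ and $\cS_c$, and thus lie in neither. It would also contain neither, since $\cS_a\subseteq B$. So $a$ would cross both $b$ and $c$, giving
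\[
N_B\ge N_{\cS_a\cap\cS_b}\,N_{\cS_a\cap\cS_c}\ge\mu^2,
\]
contrary to \eqref{eq:B}. Hence no color in $w$ overlaps $a$. By reducedness, $w$ has exactly one step of color $a$, and no other step of $w$ changes a coordinate in $\cS_a$. The letters of this step occur once, so $\cS_a\cap\cS_c\subseteq I$. The step is nontrivial, yet the endpoints of the subpath agree on $\cS_c$, so $\cS_a\not\subseteq\cS_c$. Also $\cS_c\not\subseteq\cS_a$, because $c$ is open. Again $a$ and $c$ cross, and \eqref{eq:gap} follows.

\emph{Step 3: a second gap.} Fix a gap $\alpha w\alpha$, with associated set $I$. Continue from its second $\alpha$ to the next occurrence of $\alpha$, obtaining a segment $\alpha w''\alpha$. This contains a gap $\alpha'w'\alpha'$, where $w'$ is a segment of $w''$. Let $I'$ be its associated set.

Suppose that $s\in I$ and $k_s=1$. The edge $\alpha$ is not in $Z_s$, and the component of its value end in $H_s-\alpha$ contains a cycle. By Lemma~\ref{lem:k}(2), the component of its other end is a tree. The $s$-shadow of $w''$ starts in this tree, because it follows the entry letter $\alpha$, and it stays there because it avoids $\alpha$. Hence $s\notin I'$.

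We have shown that $k_s\ge1$ on $I\cup I'$ and $k_s\ge2$ on $I\cap I'$. By \eqref{eq:gap},
\[
\prod_sN_s^{k_s}\ge N_IN_{I'}\ge\mu^2\ge\fn,
\]
which is a contradiction.
\end{proof}

\subsection{Upper and lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the monomial $WW^*$, of length $2L$. Let $\cF$ be the set of paths of its type whose two halves are both closed and both have nontrivial image in $\Gamma$. By \eqref{eq:loops}, the corresponding sum is $\Phi=\norm{\Delta(W)-E(\widehat W)}_2^2$. By Lemma~\ref{lem:loop}, Proposition~\ref{prop:count} applies with $\beta=\fn$; if $\fn=\infty$, the lemma says that $\cF$ is empty. Taking square roots gives \eqref{eq:main}.

For the converse, let $a$ and $c$ overlap and put $I=\cS_a\cap\cS_c$. Let $X_a$ and $X_c$ be permutation matrices with zero diagonal. Then $\uX_a$ sends any given point of $\Omega_{\cS_a}$ to a uniformly random different point, and $\uX_c$ does the same independently on $\Omega_{\cS_c}$. For a permutation matrix $W$, the number $\norm{\Delta(W)}_2^2$ is its proportion of fixed points.

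The product $\uX_a\uX_c$ fixes $x$ if $\uX_c$ changes only coordinates of $x$ in $I$ and $\uX_a$ changes them back. This has probability
\[
\frac{N_I-1}{(N_{\cS_a}-1)(N_{\cS_c}-1)}\ge\frac1{2N_{\cS_a\cup\cS_c}}.
\]
Now suppose that $a$ and $c$ cross. If neither $\uX_a$ nor $\uX_c$ changes the coordinates of $x$ in $I$, then $\uX_a\uX_c$ and $\uX_c\uX_a$ agree at $x$. So $\uX_a^*\uX_c^*\uX_a\uX_c$ fixes $x$ with probability at least
\[
\frac{N_{\cS_a\setminus I}-1}{N_{\cS_a}-1}\cdot\frac{N_{\cS_c\setminus I}-1}{N_{\cS_c}-1}\ge\frac1{4N_I^2}.
\]
Both monomials have $E(\widehat W)=0$ by Proposition~\ref{prop:gp}(3). It remains to choose a pair of colors attaining $\fn$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Here $\fn=N^\kappa$, and we may scale all the matrices to be contractions. The matrix $\Delta(Y_i)$ is the average of $\Lambda Y_i\Lambda$ over all diagonal sign matrices $\Lambda$. So $\prod_i(Y_i-\Delta Y_i)$ is an average of sums of $2^k$ monomials with deterministic contractive coefficients, all of the same length $L$. The corresponding average in $\cM$ is $\prod_i\iota_{c_i}(Y_i-\Delta Y_i)$, which has zero expectation by Proposition~\ref{prop:gp}. By \eqref{eq:main} and the triangle inequality,
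\[
\bigl(\bE\norm{F_N}_2^{2p}\bigr)^{1/2p}\le2^k(4Lp)^{(\#\cS+2)L}N^{-\kappa/2}.
\]
The case $p=1$ is the first assertion. For $p=\lceil\log N\rceil$, the probability that $\norm{F_N}_2$ exceeds three times the right-hand side is at most $N^{-2}$, and the Borel--Cantelli lemma gives the second. Optimality follows from the converse part of Theorem~\ref{thm:main}.
\end{proof}

\section{Operator norms}

Independent signs on the letters define a uniformly random character $\theta:\Gamma\to\{\pm1\}$. It extends to a $*$-homomorphism $M_\cS\otimes\bC[\Gamma]\to M_\cS$, which sends $V_c$ to $\Theta_c$ and hence $\widehat P$ to $P^\theta$. We will show that on suitable elements this homomorphism is unlikely to increase the norm by much.

\subsection{A Khintchine inequality}

We need some consequences of the normal form theorem. Write $|g|$ for word length in $\Gamma$. Call $h$ a \emph{prefix} of $g$ if $|g|=|h|+|h^{-1}g|$, and let $\Last(h)$ be the set of letters $\alpha$ with $|h\alpha|<|h|$. Order the positions in a reduced word for $g$ by the transitive closure of the following relation: $i$ precedes $j$ if $i<j$ and their colors have a string in common. Then:
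\begin{itemize}
\item the prefixes of $g$ correspond bijectively to the lower sets of this order;
\item $\Last(h)$ consists of the letters at the maximal positions of the lower set of $h$, so $\#\Last(h)\le\omega$, where $\omega$ is the largest size of a clique in $\cG$;
\item $|hk^{-1}|=|h|+|k|$ if and only if $\Last(h)\cap\Last(k)=\varnothing$.
\end{itemize}

\begin{prop}\label{prop:khintchine}
For each $x\in\Omega$, let $\cT_x\subseteq\Gamma$ be a finite set which is closed under taking prefixes and on which $\Last$ is injective. Let
\[
\widehat W=\sum_{x,y,g}W_{xy}(g)\,e_{xy}\otimes\lambda(g)
\]
be self-adjoint, with $W_{xy}(g)=0$ unless $g\in\cT_x$ and $|g|\le\ell$. Then its image $W^\theta$ satisfies, for every integer $p\ge1$,
\[
\bigl(\bE\tr[(W^\theta)^{2p}]\bigr)^{1/2p}\le(2\ell p+2)^\omega\,\norm{\widehat W}.
\]
\end{prop}

What matters is that the constant is polynomial in $\ell$.

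\begin{proof}
No element of $\cT_x$ has a repeated letter in its reduced word, since two occurrences of $\alpha$ would give two different prefixes with $\Last=\{\alpha\}$. For such an element $g$, let $\bar g$ be its set of letters. By self-adjointness, $W_{xy}(g)\ne0$ also implies $g^{-1}\in\cT_y$.

The Hilbert space of $\bC^\Omega$-valued functions of $\theta$ has the orthonormal basis $f_{x,R}=\delta_x\prod_{\alpha\in R}\theta(\alpha)$, where $R$ runs over the sets of letters. Multiplication by $W^\theta$ has matrix entries
\begin{equation}\label{eq:entries}
\langle f_{x,R},W^\theta f_{y,R'}\rangle=\sum_{g\in\cT_x:\ \bar g=R\triangle R'}W_{xy}(g).
\end{equation}
Let $\cW$ be its compression to the span of the $f_{x,R}$ with $\#R\le\ell p$. Each multiplication increases $\#R$ by at most $\ell$, so
\[
\bE\tr[(W^\theta)^{2p}]=N_\cS^{-1}\sum_x\norm{\cW^pf_{x,\varnothing}}^2\le\norm{\cW}^{2p}.
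\]

On this span define two maps by
\begin{align*}
J_1f_{x,R}&=\sum_{h\in\cT_x:\ \Last(h)\subseteq R}\delta_x\otimes\delta_h\otimes\delta_{R\triangle\bar h},\\
J_2f_{y,R'}&=\sum_{k\in\cT_y:\ \bar k\subseteq R'}\delta_y\otimes\delta_k\otimes\delta_{R'\triangle\bar k}.
\end{align*}
Each map sends distinct basis vectors to orthogonal vectors. Since $\Last$ is injective, each sum has at most $(\ell p+1)^\omega$ terms. Thus $\norm{J_1}\norm{J_2}\le(\ell p+1)^\omega$.

For a set $F$ of letters, let $\Pi_F$ be the projection of $\bC^\Omega\otimes\ell^2(\Gamma)$ onto the closed span of the $\delta_x\otimes\delta_h$ with $F\subseteq\Last(h)$. Put
\[
W^\sharp=\sum_F(-1)^{\#F}\,\Pi_F\widehat W\Pi_F .
\]
Since $\sum_F\Pi_F\le2^\omega$, the Cauchy--Schwarz inequality gives $\norm{W^\sharp}\le2^\omega\norm{\widehat W}$. By inclusion and exclusion, the entry of $W^\sharp$ at $((x,h),(y,k))$ is $W_{xy}(hk^{-1})$ if $|hk^{-1}|=|h|+|k|$, and is zero otherwise.

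It suffices to show that $\cW=J_1^*(W^\sharp\otimes1)J_2$. Fix $g$ with $W_{xy}(g)\ne0$. In any factorization $g=hk^{-1}$ with $|g|=|h|+|k|$, we have $h\in\cT_x$, $k\in\cT_y$ and $\bar g=\bar h\sqcup\bar k$. This factorization contributes $W_{xy}(g)$ to the entry of $J_1^*(W^\sharp\otimes1)J_2$ at $((x,R),(y,R'))$ exactly when
\[
\bar g=R\triangle R',\qquad\Last(h)\subseteq R,\qquad\bar k\cap R=\varnothing .
\]
Exactly one factorization satisfies the last two conditions: $h$ must correspond to the lower set generated by the positions whose letters lie in $R$. So the entry agrees with \eqref{eq:entries}.
\end{proof}

\subsection{Good coordinates}

We adopt the setting of Theorem~\ref{thm:norm}. Choose integers $r=r_N$ such that
\begin{equation}\label{eq:r}
\frac r{\log\log N}\to\infty,\qquad r\,(\log d_N+\log\log N)=o(\log N).
\end{equation}
Let $A_c\in M_{\cS_c}$ have entry $1$ on the diagonal and wherever some input of color $c$ or its adjoint has a nonzero entry, and entry $0$ elsewhere. It is symmetric, and $\norm{A_c}\le C_0d_N$ for a constant $C_0$.

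A path is \emph{admissible} if each of its steps satisfies $(\underline A_{c_i})_{x^{i-1}x^i}=1$. It is \emph{tree-like} if all the graphs $G_s$ formed from this path alone are trees. Call $x\in\Omega$ \emph{good} if every admissible closed path of length $4r$ based at $x$ is tree-like. Let $Q_N$ be the projection onto the good coordinates.

\begin{lem}\label{lem:bad}
Almost surely, $\tr(1-Q_N)\le N^{-1+o(1)}$.
\end{lem}

\begin{proof}
Fix a type of length $4r$. Apply Proposition~\ref{prop:count} with inputs $A_{c_i}/(C_0d_N)$, with $\Lambda_i=1$, and with $\cF$ the set of closed paths that are not tree-like. The graph $H_s^j$ is obtained from the graph of $\gamma_j$ alone by identifying vertices. For some $s$ it is therefore not a tree, so every cost is at least $N$ by Lemma~\ref{lem:k}(1). All weights are nonnegative, and admissible paths have weight $(C_0d_N)^{-4r}$. Summing over the types gives
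\[
\bigl(\bE[\tr(1-Q_N)]^p\bigr)^{1/p}\le(\#\cC\,C_0d_N)^{4r}\,(8rp)^{4r(\#\cS+2)}\,N^{-1}.
\]
For $p=2\lceil\log N\rceil$ the right-hand side is $N^{-1+o(1)}$ by \eqref{eq:r}. Markov's inequality and the Borel--Cantelli lemma finish the proof.
\end{proof}

For a good point $x$, let $\cT_x$ be the set of prefixes of the elements $g(\gamma)$, where $\gamma$ is admissible, starts at $x$, and has length at most $r$. For the other points put $\cT_x=\varnothing$.

\begin{lem}\label{lem:good}
Let $x$ be good. Then $\Last$ is injective on $\cT_x$. Moreover, $g(\gamma)=1$ for every admissible closed path $\gamma$ at $x$ of length at most $r$.
\end{lem}

\begin{proof}
Let $h,h'\in\cT_x$ come from paths $\gamma,\gamma'$. By appending trivial steps we may assume that both have length $r$. Follow $\gamma$, return along it, and then do the same with $\gamma'$. The resulting closed path is tree-like, so the shadows of $\gamma$ and $\gamma'$ lie in common trees $G_s$.

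Call a word \emph{rooted} if for every $s$ its $s$-shadow is a walk in $G_s$ starting at $x_s$. Exchanging commuting letters and cancelling pairs preserve this property and the endpoints of the walks. Initial segments of rooted words are rooted. Hence the reduced words for $g(\gamma)$, $h$ and $h'$ are rooted.

A rooted reduced word has no repeated letter. Otherwise it would contain a segment $\alpha w\alpha$ with no repetition in $\alpha w$. By reducedness, some letter of $w$ would have a string $s$ in common with $\alpha$. The $s$-shadow of $w$ would then be a nonempty closed walk in a tree with no repeated edge, which is impossible.

So the shadows of a rooted reduced word are geodesics from the points $x_s$. If $\gamma$ is closed, the shadows of the reduced word for $g(\gamma)$ must all be empty, and $g(\gamma)=1$. In general, the letters of $h$ form the smallest set which contains $\Last(h)$ and which, together with any letter $\alpha$ of color $c$, contains the edges between $x_s$ and $\alpha$ in $G_s$ for all $s\in\cS_c$. Two letters with a common string $s$ occur in the order of their distances from $x_s$. The same description applies to $h'$, so $\Last(h)=\Last(h')$ implies $h=h'$.
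\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Lemma~\ref{lem:bad} bounds $\tr(1-Q_N)$. Let $m\ge1$ bound the degrees. Only admissible paths have nonzero weight, so Lemma~\ref{lem:good} gives $\Delta(P_N^\theta)Q_N=E(\widehat P_N)Q_N$ once $r\ge m$.

Now condition on the permutations. Put $q=\lfloor r/2m\rfloor$ and
\[
\widehat W=\bigl(Q_N\widehat P_N^{\,*}\widehat P_NQ_N\bigr)^q .
\]
By Lemma~\ref{lem:good}, Proposition~\ref{prop:khintchine} applies with $\ell=2r$. We have $\norm{\widehat W}=\norm{\widehat P_NQ_N}^{2q}$ and $\norm{W^\theta}=\norm{P_N^\theta Q_N}^{2q}$. Also $\norm{W^\theta}^{2p}\le N^{\#\cS}\tr[(W^\theta)^{2p}]$. Take $p=\lceil\log N\rceil$. By Markov's inequality, with probability at least $1-N^{-2}$,
\[
\norm{P_N^\theta Q_N}\le\bigl(3^{\#\cS+1}(4rp+2)^\omega\bigr)^{1/2q}\,\norm{\widehat P_NQ_N}.
\]
The first factor tends to $1$ by \eqref{eq:r}, and the Borel--Cantelli lemma completes the proof.
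\end{proof}

\begin{cor}\label{cor:outliers}
In Theorem~\ref{thm:norm}, suppose that $\widehat P_N$ and $P_N^\theta$ are self-adjoint and uniformly bounded. Fix $\delta>0$, and let $\Pi_N$ be the spectral projection of $P_N^\theta$ for the points at distance at least $\delta$ from the spectrum of $\widehat P_N$. Almost surely $\norm{\Pi_NQ_N}\to0$, and $\Pi_N$ has rank at most $N^{\#\cS-1+o(1)}$.
\end{cor}

\begin{proof}
The functions $f_N=\min(1,\delta^{-1}\operatorname{dist}(\,\cdot\,,\operatorname{spec}\widehat P_N))$ are uniformly Lipschitz and do not depend on the signs. Given $\eta>0$, approximate them within $\eta$ by polynomials $h_N$ of bounded degree, on a fixed interval containing all the spectra. Then $\norm{h_N(\widehat P_N)}\le\eta$, so Theorem~\ref{thm:norm} gives
\[
\norm{\Pi_NQ_N}\le\norm{f_N(P_N^\theta)Q_N}\le2\eta+o(1).
\]
When $\norm{\Pi_NQ_N}<1$, the rank of $\Pi_N$ is at most that of $1-Q_N$.
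\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
(1) Partition $\Omega_{\cS_a}$ into triples and $\Omega_{\cS_c}$ into pairs. Let $X_a$ and $X_c$ be the projections that average over the blocks. Their diagonals are the constants $1/3$ and $1/2$. By Proposition~\ref{prop:gp}, their images in $\cM$ are free for the faithful trace $\tr\circ E$. Two free projections of traces $u,v>0$ with $u+v\le1$ have a product of norm $\sqrt{u(1-v)}+\sqrt{v(1-u)}$ (see \cite[\S3.6]{VDN}), and the norm of their sum is larger by $1$. Hence
\[
\norm{\widehat P}=1+\sqrt{1/6}+\sqrt{1/3}<1.99 .
\]

Conjugation makes the two partitions independent and uniformly random. Put $I=\cS_a\cap\cS_c$, and let $U$ count the triples on which the coordinates in $I$ are constant. Sampling without replacement gives
\[
\bE U=(1+o(1))\frac{N_{\cS_a\setminus I}}{3N_I},\qquad\bE[U(U-1)]\le(1+o(1))(\bE U)^2 .
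\]
For a fixed $y\in\Omega_I$, let $U'$ count the pairs on which these coordinates equal $y$. Likewise $\bE U'=(1+o(1))N_{\cS_c\setminus I}/(2N_I)$, and $U'$ satisfies the same second moment bound. By the Cauchy--Schwarz inequality, $U$ and $U'$ are positive with probabilities at least $1/4-o(1)$ and $1/3-o(1)$. Both probabilities tend to $1$ in the strict case.

Condition on $\Sigma_a$. With the asserted probability we find a triple and a pair lying over the same $y$. Fix the coordinates outside $\cS_a\cup\cS_c$ arbitrarily. The triple and the pair then span a $3\times2$ grid in $\Omega$. On the corresponding invariant subspace $\bC^3\otimes\bC^2$, the two signed projections act as rank-one projections on the two different factors. They therefore fix a common unit vector $\psi$, supported on six coordinates, and $\norm{P^\theta}=2$.

(2) Without signs, the constant unit vector $\psi_0$ satisfies $P\psi_0=2\psi_0$. So
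\[
2\ge\norm{PQ_N}\ge\norm{Q_NP\psi_0}=2\sqrt{\tr Q_N}.
\]

(3) Take $\cS_a=\{1,2,3\}$, $\cS_c=\{3,4,5\}$ and $\cS_b=\cS=\{1,\dots,5\}$. Fix an integer $k\ge1/\delta$ and let $N=n^k$, with $n$ divisible by $6$. The $5k$-fold tensor power of the $n\times n$ Fourier matrix is a product of $5k$ unitaries, each of them $n$-sparse. Take these as inputs of color $b$, and let $F$ be the monomial given by their product. All entries of $F^\theta$ have modulus $N^{-5/2}$.

Put $P'=FPF^*$, so that $\norm{\widehat{P'}}<1.99$. With probability tending to $1$, the vector $\psi$ of (1) exists. Then $F^\theta\psi$ is an eigenvector of $(P')^\theta$ with eigenvalue $2$, and its entries have modulus at most $\sqrt6\,N^{-5/2}$. For every projection $Q\in D$ it follows that $\norm{(P')^\theta Q}^2\ge4(1-6\tr(1-Q))$.
\end{proof}

\section{Application to graph products of finite groups}

In \cite{Source}, the permutation model is used to build sofic approximations of graph products. For finite vertex groups, its signed version also recovers the reduced $\mathrm C^*$-norm.

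Let $G$ be the graph product over $\cG$ of finite groups $G_c$, and let $N$ run over the common multiples of their orders. As inputs of color $c$, take the permutation matrices $X_c(g)$ of a free action of $G_c$ on $[N]^{\cS_c}$. The maps $g\mapsto\Theta_c\uX_c(g)\Theta_c$ extend to a representation $\pi_N$ of $G$ by signed permutation matrices.

\begin{cor}
Let $Q_N$ be as in Theorem~\ref{thm:norm}. Almost surely, for every $z\in\bC[G]$,
\[
\lim_{N\to\infty}\norm{\pi_N(z)Q_N}=\norm z_{\mathrm C^*_r(G)} .
\]
\end{cor}

\begin{proof}
By density it suffices to treat a single $z$. By Proposition~\ref{prop:gp}, the maps $g\mapsto\iota_c(\uX_c(g))$ extend to a representation $\widehat\pi_N$ of $G$ with $E(\widehat\pi_N(g))=0$ for $g\ne1$. Since $\tr\circ E$ is faithful, $\norm{\widehat\pi_N(z)}=\norm z_{\mathrm C^*_r(G)}$. Theorem~\ref{thm:norm} gives the upper bound.

Its assertion about diagonals, together with $\tr Q_N\to1$, shows that $\tr\circ\pi_N$ converges to the canonical trace $\tau_G$. So for each fixed $m$,
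\[
\norm{\pi_N(z)Q_N}^{2m}\ge\tr\bigl[(Q_N\pi_N(z^*z)Q_N)^m\bigr]\longrightarrow\tau_G((z^*z)^m).
\]
Taking roots and letting $m\to\infty$ gives the lower bound.
\end{proof}

The projections in Proposition~\ref{prop:counter}(1) are averages over free actions of $\bZ/3$ and $\bZ/2$. So in general $Q_N$ cannot be omitted here either.

\appendix

\section{Notes}\label{app}

\subsection{An example}

Let $\cS_a=\{1,2\}$ and $\cS_c=\{2,3\}$, so that $\fn=\min(N_2^2,\,N_1N_2N_3)$. Take $x\ne x'$, $y\ne y'$ and $z\ne z'$. For the closed path
\[
(x,y,z)\xrightarrow{a}(x,y',z)\xrightarrow{c}(x,y,z),
\]
each of $G_1,G_2,G_3$ is a single cycle and $O_s=G_s$. Its cost is $N_1N_2N_3$. For the closed path
\[
(x,y,z)\xrightarrow{a}(x',y,z)\xrightarrow{c}(x',y,z')\xrightarrow{a}(x,y,z')\xrightarrow{c}(x,y,z),
\]
every letter occurs twice, so each $O_s$ is empty. The graphs $G_1$ and $G_3$ are trees, while $G_2$ consists of two pairs of parallel edges meeting at the value $y$. The cost is $N_2^2$. The two cycles of $G_2$ are the ones detected by the two gaps in the proof of Lemma~\ref{lem:loop}.

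\subsection{Summary of notation}

\begin{center}
\begin{tabular}{|l|p{0.68\textwidth}|}
\hline
$\Omega_T$, $N_T$, $M_T$ & index set, dimension and matrix algebra of the strings in $T$\\
$\mu$, $\nu$, $\fn$ & least crossing intersection, least overlapping union, $\min(\mu^2,\nu)$\\
$\widehat P$, $P^\theta$ & a polynomial in the graph product and in the signed model\\
$g(\gamma)$, $\wt(\gamma)$ & group element and weight of a path\\
$T_c$, $G_s$ & graph of steps of color $c$; graph of colored components of $s$\\
$H_s^j$, $O_s$, $Z_s^j$ & subgraphs of $G_s$ from Notation~\ref{not:cost}\\
$\Last(h)$, $\cT_x$ & possible last letters of $h$; prefixes read from a good point $x$\\
$Q_N$ & projection onto the good coordinates\\
\hline
\end{tabular}
\end{center}

\end{document}
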